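\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,listings}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\TYPE{\mathsf{TYPE}}
\newcommand\KIND{\mathsf{KIND}}
\newcommand\SN{\mathrm{SN}}
\newcommand\FV{\mathrm{FV}}
\newcommand\ar{\mathrm{ar}}
\newcommand\rk{\mathrm{rk}}
\newcommand\cR{\mathcal R}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\cX{\mathcal X}
\newcommand\cI{\mathcal I}
\newcommand\bC{\mathbb C}
\newcommand\I[1]{\llbracket #1\rrbracket}
\newcommand\A{\Rightarrow}
\newcommand\ad{\downarrow}
\newcommand\ov{\triangleleft}
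\newcommand\toarg{\to_{\mathrm{arg}}}

\title{Dependency Pairs in Dependent Type Theory\\ without Precedence or Subject Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanqui, Genestier and Hermant extended the dependency pair method to the $\lambda\Pi$-calculus modulo rewriting. They assume local confluence, subject reduction, and rules that can be typed along a well-founded precedence. We remove the last two assumptions and replace the first by a weaker condition on types. Our theorem also covers pattern matching on inductive families and inductive-recursive types, whose positivity is checked by the same chains as termination. For confluent systems with fully applied right-hand sides, a rule needs only its usual dependency pairs. We show that neither proviso can be dropped. The proof interprets each type by a lower and an upper reducibility candidate.
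\end{abstract}

\section{Introduction}

A proof checker for dependent types compares types by computing them, so it relies on termination. When users can add rewriting rules, termination has to be established anew for each set of rules. This is the situation in \textsc{Dedukti}, which implements the $\lambda\Pi$-calculus modulo rewriting ($\lambda\Pi/\cR$) \cite{CD}. In this calculus, types are identified up to $\beta$-reduction and a system $\cR$ that may define types as well as functions.

This paper gives a termination criterion for $\lambda\Pi/\cR$ based on dependency pairs. Arts and Giesl \cite{AG} introduced these pairs to record the calls that a first-order rule can make, and showed that termination amounts to the absence of infinite chains of calls. We follow the static approach to the higher-order case, developed for simple types in \cite{KS,FK}.

For dependent types, Wahlstedt \cite{W} obtained weak normalization of orthogonal constructor systems from the size-change principle \cite{LJB}. Blanqui \cite{B05,B05i} obtained strong normalization for confluent systems whose recursive calls decrease in a fixed ordering.

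The closest result is that of Blanqui, Genestier and Hermant \cite[Theorem 11]{BGH}. It states that typable terms terminate if there is no infinite chain and:
\begin{enumerate}[(1)]
\item reduction is locally confluent;
\item reduction preserves typing (subject reduction);
\item $\cR$ is well-structured, which requires in particular that the types needed to check a rule for $f$ use only symbols below $f$ in a well-founded precedence;
\item pattern variables are accessible, in a model where every data type denotes the set of all terminating terms.
\end{enumerate}
Genestier's thesis \cite{G} extends (4) to strictly positive types. To our knowledge, it keeps assumptions of the form (1)--(3).

These assumptions are restrictive. Subject reduction for $\beta$ is usually derived from confluence on untyped terms, which non-left-linear rules tend to destroy \cite{K}. Condition (3) excludes a universe closed under dependent products, because its decoding function occurs in the types of its own pattern variables. Even the running example of \cite{BGH} violates (1), as we show in Appendix~\ref{app-filter}.

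We improve this theorem on all four points. We drop (2). We drop the precedence, and read the dependency pairs off a typing derivation instead. We replace (1) by \emph{coherence}, a weaker condition that concerns type-level calls only. Finally, the arguments of constructors become accessible with no separate positivity condition, at the price of additional pairs. Proposition~\ref{prop-bgh} shows that the hypotheses of \cite[Theorem 11]{BGH} imply ours.

One would like a still simpler statement: well-typed accessible rules terminate if their \emph{usual} dependency pairs have no infinite chain. We prove it for confluent systems whose right-hand sides apply every symbol fully (Corollary~\ref{cor-confl}). We disprove it when partial applications are allowed, and also when confluence is weakened to local confluence.

\subsubsection*{Outline}
The main result is Theorem~\ref{thm-main}. Section~\ref{sec-terms} recalls the calculus. Section~\ref{sec-interp} builds the model and reduces termination to the computability of calls. Section~\ref{sec-dp} derives the latter from the absence of infinite chains. Sections~\ref{sec-acc} and~\ref{sec-sct} give syntactic conditions for the hypotheses. Section~\ref{sec-comp} contains the comparison with earlier criteria and the counterexamples, and Section~\ref{sec-concl} concludes. The lemmas on the interpretation are proved in Appendix~\ref{app-interp}.

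\section{Terms and types}\label{sec-terms}

We use the calculus of \cite{BGH}. With $s$ ranging over the sorts $\TYPE$ and $\KIND$, $x$ over variables and $f$ over symbols, terms are
\[t ::= s\mid x\mid f\mid \forall x:t,t\mid t\,t\mid\lambda x:t,t.\]
We write $A\A B$ for a non-dependent product. Each symbol has a closed type $\Theta_f=\forall\Gamma_f,V_f$, where $\Gamma_f=x_1:T_1,\dots,x_n:T_n$ and $V_f$ is not a product. Its arity is $\ar(f)=n$. When $f$ is understood, $T[\vec t\,]$ is $T$ with each $x_i$ replaced by $t_i$. The symbol is \emph{type-level} if $V_f=\TYPE$, and \emph{object-level} otherwise.

A rule has the form $f\vec l\to r$ with $\FV(r)\subseteq\FV(f\vec l)$, and $f$ is then \emph{defined}. The relation $\to$ is the union of $\beta$-reduction and rewriting with syntactic matching, on all terms. We write $\ad$ for joinability, $\leftrightarrow^*$ for convertibility and $\SN$ for the set of terminating terms. A \emph{reduct} is obtained in zero or more steps, an \emph{immediate reduct} in one. Typing is defined in Figure~\ref{fig-typ}.

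\begin{figure}[ht]
\begin{gather*}
\text{(ax)}\ \frac{}{\vdash\TYPE:\KIND}\qquad
\text{(var)}\ \frac{\Gamma\vdash A:s}{\Gamma,x:A\vdash x:A}\qquad
\text{(weak)}\ \frac{\Gamma\vdash A:s\quad\Gamma\vdash b:B}{\Gamma,x:A\vdash b:B}\\[1mm]
\text{(prod)}\ \frac{\Gamma\vdash A:\TYPE\quad\Gamma,x:A\vdash B:s}{\Gamma\vdash\forall x:A,B:s}\qquad
\text{(abs)}\ \frac{\Gamma,x:A\vdash b:B\quad\Gamma\vdash\forall x:A,B:s}{\Gamma\vdash\lambda x:A,b:\forall x:A,B}\\[1mm]
\text{(app)}\ \frac{\Gamma\vdash t:\forall x:A,B\quad\Gamma\vdash a:A}{\Gamma\vdash ta:B[x\mapsto a]}\qquad
\text{(conv)}\ \frac{\Gamma\vdash a:A\quad A\ad B\quad\Gamma\vdash B:s}{\Gamma\vdash a:B}\\[1mm]
\text{(fun)}\ \frac{\vdash\Theta_f:s}{\vdash f:\Theta_f}
\end{gather*}
\caption{Typing rules of $\lambda\Pi/\cR$, with $x$ not declared in $\Gamma$}\label{fig-typ}
\end{figure}

A term is \emph{plain} if it contains no sort. A \emph{kind} is a term $\forall\vec x:\vec A,\TYPE$. It is a \emph{plain kind} if the $A_i$ are plain.

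\begin{example}[Universes and W-types]\label{ex-univ}
The following system is a hierarchy of inductive-recursive universes \cite{Dy}, indexed by an internal type of levels. Each \verb|_| is a fresh variable.
\begin{lstlisting}
Nat : TYPE        zero : Nat        s : Nat $\A$ Nat
U : Nat $\A$ TYPE    El : $\forall$n, U n $\A$ TYPE
W : $\forall$n (a : U n), (El n a $\A$ U n) $\A$ TYPE
nat : $\forall$n, U n    univ : $\forall$n, U (s n)    lift : $\forall$n, U n $\A$ U (s n)
pi, w : $\forall$n (a : U n), (El n a $\A$ U n) $\A$ U n
sup : $\forall$n a b (x : El n a), (El n (b x) $\A$ W n a b) $\A$ W n a b
rec : $\forall$n a b k (P : W n a b $\A$ U k),
      ($\forall$x f, ($\forall$y, El k (P (f y))) $\A$ El k (P (sup n a b x f)))
      $\A$ $\forall$t, El k (P t)

El n (nat _) $\to$ Nat              El (s n) (univ _) $\to$ U n
El n (w _ a b) $\to$ W n a b        El (s n) (lift _ a) $\to$ El n a
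El n (pi _ a b) $\to$ $\forall$x : El n a, El n (b x)
rec n a b k P h (sup _ _ _ x f)
    $\to$ h x f ($\lambda$y : El n (b x), rec n a b k P h (f y))
\end{lstlisting}
It is orthogonal, hence confluent together with $\beta$ \cite{KOR}. It is not well-structured in the sense of \cite{BGH}, since the rule for \verb|pi| declares a variable of type \verb|El n a|.
\end{example}

\noindent\textbf{Assumptions.} We adopt the usual conventions that each $\Theta_f$ is typable and is plain or a plain kind, and that both sides of each rule are plain. Plain terms, plain kinds and $\{\KIND\}$ then form three disjoint classes, each closed under reduction. As in \cite{BGH}, every rule $f\vec l\to r$ satisfies $|\vec l|\le\ar(f)$. We assume neither confluence nor subject reduction.

\section{Interpretation of types as pairs of reducibility candidates}\label{sec-interp}

In the model of \cite{BGH}, a type receives a meaning only after it has been shown to be well-founded, and the precedence fixes the order in which this is done. We give a meaning to every term $T$ at the outset, as two sets $\cL(T)\subseteq\cU(T)$. The lower set of a product is defined from the upper set of its domain, and conversely.

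Application is then sound for the lower sets at all types. The two sets have to coincide in only a few places, chiefly at the domain of an abstraction, and this domain is written in the term. The construction is Van Gelder's alternating fixpoint \cite{VG} applied to Girard's candidates \cite{GLT}. Reading types as intervals goes back to Cartwright \cite{Ca}.

We first choose the symbols whose arguments the model keeps track of.

\begin{definition}[Constructors]\label{def-cons}
We fix a possibly empty set of object-level symbols, defined or not, called \emph{constructors}. A constructor $c$ with $\Gamma_c=\vec y:\vec A$ comes with a \emph{skeleton}, a plain term $S_c=D\vec v$ with $D$ type-level and $|\vec v|=\ar(D)$, such that:
\begin{enumerate}[(i)]
\item $V_c=S_c\kappa$ for a substitution $\kappa$ that fixes $\vec y$;
\item every reduct of an instance $S_c\rho$ is some $S_c\rho'$ with $\rho\to^*\rho'$ pointwise.
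\end{enumerate}
The $y_i$ that occur in $S_c$ are \emph{forced}, and the others are \emph{stored}. The substitution $\vec a\ov\rho$ agrees with $\rho$ on $\FV(S_c)$ and maps each stored $y_i$ to $a_i$.
\end{definition}

The notion of forced argument comes from \cite{BMM}. Condition (ii) holds if $S_c$ is linear, is built from symbols and unapplied variables, and has no non-variable subterm that unifies with a renamed left-hand side. In Example~\ref{ex-univ}, every object-level symbol except \verb|rec| is taken as a constructor, with $S_c=V_c$.

A \emph{family} maps each term to a subset of $\SN$. Families are ordered pointwise. We put $\widehat N(A)=\bigcup_{A\to^*A'}N(A')$ and $\Pi a\in Q.\,R(a)=\{t\mid ta\in R(a)\text{ for all }a\in Q\}$.

\begin{definition}[Lower and upper interpretations]\label{def-interp}
Let $N$ and $P$ be families. Let $C_P(T)$ be the set of $t\in\SN$ such that, whenever $t\to^*c\,\vec a$ with $c$ a constructor and $|\vec a|\ge\ar(c)$:
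\begin{enumerate}[(C1)]
\item $|\vec a|=\ar(c)$, and some reduct of $T$ is an instance of $S_c$;
\item if $T=S_c\rho$, then $a_i\in P(A_i(\vec a\ov\rho))$ for every stored $y_i$;
\item if $\to$ is confluent, then $T\ad V_c[\vec a]$.
\end{enumerate}
Define $T\leadsto_N^{\vec b}T'$ by induction on $\vec b$. For the empty sequence it means $T\to^*T'$. For a sequence $b\,\vec b$ it means that $T\to^*\forall x:A,B$ with $b\in N(A)$ and $B[x\mapsto b]\leadsto_N^{\vec b}T'$. Let
\[\Phi(N,P)(T)=\{t\mid t\,\vec b\in C_P(T')\text{ whenever }T\leadsto_N^{\vec b}T'\}.\]
The map $\Phi$ is antitone in $N$ and monotone in $P$. So the least fixpoint $\Psi(N)$ of $\Phi(N,\cdot)$ is antitone in $N$. We let $\cL$ be the least fixpoint of $\Psi\circ\Psi$, and $\cU=\Psi(\cL)$.
\end{definition}

Thus $\cL=\Phi(\cU,\cL)$ and $\cU=\Phi(\cL,\cU)$. These families are the unions of the increasing ordinal-indexed sequences
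\[\cL_\alpha=\Phi\Big(\cU,\bigcup_{\beta<\alpha}\cL_\beta\Big),\qquad \cU_\alpha=\Phi\Big(\cL,\bigcup_{\beta<\alpha}\cU_\beta\Big).\]

A term is \emph{neutral} if it is $x\vec v$, or $(\lambda x:A,b)a\vec v$, or $f\vec v$ with $f$ not a constructor and $|\vec v|\ge\ar(f)$. A \emph{computability predicate} is a subset of $\SN$ that is closed under reduction and contains a neutral term as soon as it contains all its immediate reducts. It contains every variable.

\begin{lemma}\label{lem-basic}
We have $\cL\subseteq\cU$. Moreover, let $X=\Phi(N,P)$ be one of $\cL$, $\cU$, $\cL_\alpha$, $\cU_\alpha$.
\begin{enumerate}[(a)]
\item $X(T)$ is a computability predicate.
\item If $T\to T'$ then $X(T)\subseteq X(T')$, with equality if $\to$ is confluent.
\item $X(\forall x:A,B)=\Pi a\in\widehat N(A).\,X(B[x\mapsto a])$.
\item If $T$ is not a product, then $X(T)=C_P(T)\cap\bigcap_{T\to T'}X(T')$.
\end{enumerate}
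\end{lemma}

\begin{definition}[Exact terms, interpretation of types]
A term $T$ is \emph{exact} if $\cU(T)\subseteq\cL(T)$ and $\cU_\alpha(T')=\cU_\alpha(T)$ for all $\alpha$ and all reducts $T'$ of $T$. Let $\cD$ be the set of terminating exact terms. For kinds, let
\[\cK(\TYPE)=\cD,\qquad\cK(\forall x:A,K)=\Pi a\in\widehat\cU(A).\,\cK(K[x\mapsto a]).\]
We define $\I T_\sigma$ as $\cL(T\sigma)$ if $T$ is plain, and as $\cK(T\sigma)$ if $T$ is a plain kind. Finally, $\I\KIND_\sigma$ is the set of terminating kinds $K$ such that $\cK(K')=\cK(K)$ for all reducts $K'$ of $K$.

We write $\sigma\models\Gamma$ if $x\sigma\in\I A_\sigma$ for each $x:A$ in $\Gamma$. A \emph{call} is a term $f\vec t$ with $|\vec t|=\ar(f)$ and $[\vec x\mapsto\vec t\,]\models\Gamma_f$. It is \emph{computable} if it belongs to $\I{V_f}_{[\vec x\mapsto\vec t\,]}$. The set of calls is $\bC$.
\end{definition}

If $T$ is exact and $T\to^*T'$, then $\cL(T)\subseteq\cL(T')\subseteq\cU(T')=\cU(T)\subseteq\cL(T)$. So $T'$ is exact, and all these sets are equal to $\widehat\cU(T)$ and $\widehat\cL(T)$. For plain types and plain kinds alike, we have
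\begin{equation}\label{eq-prod}
\I{\forall x:A,B}_\sigma=\Pi a\in\widehat\cU(A\sigma).\,\I B_{[x\mapsto a,\sigma]},\qquad\I{B[x\mapsto a]}_\sigma=\I B_{[x\mapsto a\sigma,\sigma]}\quad(a\text{ plain}).
\end{equation}

All our exactness proofs go through the next lemma. A term $T$ is \emph{settled} if none of its reducts is a product and, for every constructor $c$, $T$ is an instance of $S_c$ as soon as one of its reducts is. It is \emph{connected} if its immediate reducts, with an edge between any two joinable ones, form a non-empty connected graph.

\begin{lemma}[Positivity]\label{lem-pos}
Let $\cX$ be a set of terminating terms that are not products. Call \emph{positive} the elements of the smallest set that contains $\cX$ and the exact terms, and that contains $\forall x:A,B$ whenever $A$ is exact and it contains $B[x\mapsto a]$ for all $a\in\cL(A)$. Suppose that, for every $T\in\cX$:
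\begin{enumerate}[(i)]
\item $T$ is settled or connected;
\item every immediate reduct of $T$ is exact or in $\cX$;
\item if $T=S_c\rho$, $\theta=\vec a\ov\rho$, $y_i$ is stored, and $a_j\in\cL(A_j\theta)$ for all stored $y_j$ with $j<i$, then $A_i\theta$ is positive.
\end{enumerate}
Then every positive term is exact.
\end{lemma}

\begin{lemma}\label{lem-clos}
Let $T$ be plain or a plain kind.
\begin{enumerate}[(a)]
\item If $A\in\cD$ and $B[x\mapsto a]\in\cD$ for all $a\in\cL(A)$, then $\forall x:A,B\in\cD$.
\item If $A,a\in\SN$ and $b[x\mapsto a]\in\I T_\sigma$, then $(\lambda x:A,b)a\in\I T_\sigma$.
\item $\I T_\sigma$ is included in $\SN$ and contains the variables.
\item If $K$ is a kind and $K\to K'$, then $\cK(K)\subseteq\cK(K')$, with equality if $\to$ is confluent.
\end{enumerate}
\end{lemma}

We now introduce a variant $\Vdash$ of typing that displays the calls on which a term depends. Its environments are finite sets of declarations $x:A$, with $A$ plain or a plain kind. They need not be well-formed, and bound variables are always taken fresh.

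To type rules whose patterns contain wildcards, we work relative to a set $E$ of equations, as in \cite{B20}. We write $\sigma\models E$ if $u\sigma\leftrightarrow^*v\sigma$ for each equation $u=v$ of $E$. For $A$ and $B$ both plain or both plain kinds, $A\sqsubseteq B$ means that $\I A_\sigma\subseteq\I B_\sigma$ for all $\sigma\models E$. By Lemmas~\ref{lem-basic}(b) and~\ref{lem-clos}(d), this holds in particular:
\begin{itemize}
\item if $A\to^*B$;
\item if $\to$ is confluent and $A\sigma\leftrightarrow^*B\sigma$ for all $\sigma\models E$.
\end{itemize}

The rules of $\Vdash$ are (prod), (app) and (conv) of Figure~\ref{fig-typ}, together with those of Figure~\ref{fig-aux}. An instance of (call) \emph{records} the term $g\,\vec m\,y_{k+1}\dots y_n$ in the environment $\Gamma,\Sigma_n$.

\begin{figure}[ht]
\begin{gather*}
\text{(ax)}\ \frac{}{\Gamma\Vdash\TYPE:\KIND}\qquad
\text{(var)}\ \frac{(x:A)\in\Gamma}{\Gamma\Vdash x:A}\qquad
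\text{(sub)}\ \frac{\Gamma\Vdash t:A\quad A\sqsubseteq B}{\Gamma\Vdash t:B}\\[1mm]
\text{(abs)}\ \frac{\Gamma\Vdash A:\TYPE\quad\Gamma,x:A\Vdash b:B\quad B\ne\KIND}{\Gamma\Vdash\lambda x:A,b:\forall x:A,B}\\[1mm]
\text{(call)}\ \frac{\Gamma\Vdash m_i:A_i[\vec m]\ \ (i\le k)\qquad\Gamma,\Sigma_{j-1}\Vdash A_j[\vec m]:\TYPE\ \ (k<j\le n)}{\Gamma\Vdash g\,m_1\dots m_k:\forall\Sigma_n,V_g[\vec m]}
\end{gather*}
\caption{Rules specific to $\Vdash$. In (call), $\Gamma_g=y_1:A_1,\dots,y_n:A_n$, $k\le n$, and $\Sigma_j$ is $y_{k+1}:A_{k+1}[\vec m],\dots,y_j:A_j[\vec m]$.}\label{fig-aux}
\end{figure}

A term is \emph{fully applied} if every occurrence of a symbol $g$ in it has at least $\ar(g)$ arguments.

\begin{lemma}\label{lem-syn}
\begin{enumerate}[(a)]
\item If $\Gamma\Vdash t:T$, then either $T=\KIND$ and $t$ is a plain kind, or $t$ is plain and $T$ is plain or a plain kind.
\item A derivation of $\Gamma\vdash t:T$ yields one of $\Gamma\Vdash t:T$. Each term that the latter records is headed by a symbol that the former introduces by (fun).
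\item If moreover $\to$ is confluent and $t$ is fully applied, then $\Gamma\Vdash t:T$ has a derivation that records only subterms of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on the derivation. For (conv), joinable members of the three classes lie in the same class.

(b) Weakening is admissible for $\Vdash$. Also, a derivation of $\Gamma\Vdash\forall x:A,B:T$ ends with (prod) followed by conversions, so it contains derivations of $\Gamma\Vdash A:\TYPE$ and $\Gamma,x:A\Vdash B:s$. We proceed by induction on $\vdash$. This inversion supplies the first premise of (abs), and $B\neq\KIND$ by (a). Applied repeatedly to $\Theta_f$, it turns (fun) into (call) with $k=0$. The other rules are immediate.

(c) By induction on $t$, using the generation lemma for $\vdash$ \cite{Bar}, which does not depend on subject reduction. It types the immediate subterms of $t$ and determines $T$ up to $\leftrightarrow^*$. By confluence, convertible types lie in the same class, and we pass from one to the other by (sub), which records nothing. The only case that is not a direct use of the corresponding rule is $t=g\vec m$ with $|\vec m|=\ar(g)$. By confluence, convertible products have convertible components. So repeated generation gives each $m_i$ a type convertible to $A_i[\vec m]$, and $T\leftrightarrow^*V_g[\vec m]$. We conclude by (call) with $k=n$.
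\end{proof}

\begin{lemma}[Adequacy]\label{lem-adeq}
Consider a derivation of $\Gamma\Vdash t:T$, and let $\sigma\models\Gamma$ and $\sigma\models E$. Suppose that $u\sigma'$ is computable whenever $u$ is recorded in an environment $\Gamma'$, $\sigma'\models\Gamma'$, $\sigma'$ differs from $\sigma$ only on the variables that $\Gamma'$ adds to $\Gamma$, and $u\sigma'\in\bC$. Then $t\sigma\in\I T_\sigma$.
\end{lemma}

\begin{proof}
By induction on the derivation. The cases (ax), (var) and (sub) hold by definition.
\begin{description}
\item[(app)] We have $a\sigma\in\cL(A\sigma)\subseteq\widehat\cU(A\sigma)$, and we apply (\ref{eq-prod}).
\item[(prod)] We have $A\sigma\in\cD$, and $B[x\mapsto a,\sigma]\in\I s_\sigma$ for all $a\in\cL(A\sigma)$. If $s=\TYPE$, we use Lemma~\ref{lem-clos}(a). If $s=\KIND$, the product terminates, as one sees by taking a variable for $a$. Reducing it changes neither $\widehat\cU$ of its domain nor $\cK$ of the instances of its codomain.
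\item[(abs)] Since $A\sigma\in\cD$, any $a\in\widehat\cU(A\sigma)$ lies in $\cL(A\sigma)$. So $b[x\mapsto a,\sigma]\in\I B_{[x\mapsto a,\sigma]}$. We conclude by Lemma~\ref{lem-clos}(b) and (\ref{eq-prod}).
\item[(conv)] Let $B'$ be a common reduct of $A$ and $B$. Then $\I A_\sigma\subseteq\I{B'}_\sigma$. Moreover $\I{B'}_\sigma=\I B_\sigma$ because $B\sigma\in\I s_\sigma$.
\item[(call)] By (\ref{eq-prod}), it suffices to extend $\sigma$ to $\sigma'$ by successive values $y_j\sigma'\in\widehat\cU(A_j[\vec m]\sigma')$ for $k<j\le n$, and to show that $u\sigma'$ is computable, where $u$ is the recorded term. By induction on $j$, the second group of premises gives $A_j[\vec m]\sigma'\in\cD$, hence $y_j\sigma'\in\cL(A_j[\vec m]\sigma')$. So $\sigma'\models\Gamma,\Sigma_n$. With the first group of premises we get $u\sigma'\in\bC$, and the hypothesis applies.\qedhere
\end{description}
\end{proof}

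\section{Dependency pairs theorem}\label{sec-dp}

It remains to prove that calls are computable. The pairs that control this proof come from rules and from constructors.

\begin{definition}[Presentation]\label{def-pres}
A \emph{clause} consists of a left-hand side $f\vec l$, an environment $\Delta$, a set of equations $E$, and derivations relative to $E$. A \emph{presentation} of $\cR$ consists of the following clauses.
\begin{enumerate}[1.]
\item For each rule $f\,l_1\dots l_k\to r$, a \emph{rule clause} with left-hand side $f\vec l$ and a derivation of
\[\Delta\Vdash r:(\forall x_{k+1}:T_{k+1},\dots,\forall x_n:T_n,V_f)[\vec l\,].\]
\item For each constructor $c$, a \emph{constructor clause} with left-hand side $S_c$. For each stored $y_i$, it has a derivation of $\Delta,\Gamma_c^{<i}\Vdash A_i:\TYPE$, where $\Gamma_c^{<i}$ declares the stored $y_j$ with $j<i$.
\item If $\to$ is not confluent, for each defined object-level $f$ such that $V_f$ is not closed, an \emph{output clause}. It has left-hand side $f\vec x$, $\Delta=\Gamma_f$, $E=\emptyset$, and a derivation of $\Gamma_f\Vdash V_f:\TYPE$.
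\end{enumerate}
\end{definition}

\begin{definition}[Dependency pairs and chains]
If a clause with left-hand side $f\vec l$ records $u$ in the environment $\Gamma'$, then $(f\vec l,u)$ is a \emph{dependency pair} with environment $\Gamma'$.

In a constructor clause, suppose that $A_i=\forall\vec z:\vec B,W$ and that its derivation is obtained by (prod) steps from a derivation of $W:\TYPE$ ending with (call). The pair recorded by that (call) is \emph{weak}, and is written with $\ge$. All other pairs are \emph{strict}, and are written with $>$.

A pair gives a weak or strict \emph{step} from $f\,\vec l\sigma\,\vec t$ to $u\sigma$ when both terms are in $\bC$ and $\sigma\models\Gamma'$. We write $\toarg$ for reduction in one argument of a call. An \emph{infinite chain} is a sequence of steps and $\toarg$ reductions that contains infinitely many strict steps.
\end{definition}

By Lemma~\ref{lem-basic}, $\bC$ is closed under $\toarg$, and $\toarg$ terminates. A weak pair corresponds to a strictly positive occurrence of a type, and may be repeated forever.

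\begin{example}\label{ex-pairs}
We omit the pairs of Example~\ref{ex-univ} that lead to an undefined object-level symbol, since no step leaves such a call. The others are:
\begin{lstlisting}
A: El (s n) (univ _) > U n          H: U (s n) $\ge$ U n
B: El (s n) (lift _ a) > El n a     I: W n a b $\ge$ El n a
C: El n (pi _ a b) > El n a         J: W n a b > El n (b x)
D: El n (pi _ a b) > El n (b x)     K: W n a b $\ge$ W n a b
E: El n (w _ a b) > W n a b         L: El n (nat _) > Nat
F: U n > El n a                     M: Nat $\ge$ Nat
G: U n $\ge$ U n
N: rec n a b k P h (sup _ _ _ x f) > El n (b x)
O: rec n a b k P h (sup _ _ _ x f) > rec n a b k P h (f y)
\end{lstlisting}
If a universe contained a code for itself, pair \verb|A| would keep the level unchanged and form a loop with \verb|F|.
\end{example}

\begin{definition}[Accessibility and coherence]
A presentation is \emph{accessible} if, for each clause, $f\,\vec l\sigma\,\vec t\in\bC$ implies $\sigma\models\Delta$ and $\sigma\models E$. The system $\cR$ is \emph{coherent} if every terminating type-level call is settled or connected.
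\end{definition}

Local confluence implies coherence. Indeed, a call in normal form is settled, and any other call is connected.

\begin{lemma}\label{lem-main}
If $\cR$ is coherent and has an accessible presentation without infinite chains, then every call is computable.
\end{lemma}

\begin{proof}
For a call $u$, let $\cX_u$ be the set of calls reachable from $u$ by weak steps and $\toarg$. Write $u\gg v$ if a strict step leads from an element of $\cX_u$ to $v$. This relation is well-founded, and we prove that $u=f\vec t$ is computable by induction on it. So we may assume that every strict step from $\cX_u$ leads to a computable call.

An immediate reduct of a call is either a $\toarg$-reduct or a \emph{root reduct}, obtained by applying a rule at the head. We first note:
\begin{center}
$(*)$\quad every root reduct of $g\vec v\in\cX_u$ belongs to $\I{V_g}_{[\vec x\mapsto\vec v]}$.
\end{center}
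Indeed, let $g\vec v=g\,\vec l\sigma\,\vec w$ reduce to $r\sigma\,\vec w$. By accessibility, $\sigma$ satisfies the environment and the equations of the rule clause. All the pairs of this clause are strict, so Lemma~\ref{lem-adeq} applies to $r\sigma$. We then apply $r\sigma$ to $\vec w$, using (\ref{eq-prod}) and $\cL\subseteq\widehat\cU$.

\emph{Case 1: $f$ is object-level.} No weak step leaves an object-level call, so $\cX_u$ consists of the $f\vec t'$ with $\vec t\to^*\vec t'$. Let $V=V_f[\vec t\,]$. If $f$ is defined, then $\cL(V_f[\vec t'])=\cL(V)$. This is clear if $V_f$ is closed, and follows from Lemma~\ref{lem-basic}(b) if $\to$ is confluent. Otherwise, Lemma~\ref{lem-adeq} applied to the output clause gives $V\in\cD$.

We prove $f\vec t'\in\cL(V)$ by induction on $\toarg$. By this induction and $(*)$, all immediate reducts of $f\vec t'$ are in $\cL(V)$. If $f$ is not a constructor, then $f\vec t'$ is neutral and we are done.

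Let $f$ be a constructor, with $\Gamma_f=\vec y:\vec A$. Every reduct $V'$ of $V$ is some $S_f\rho$, with $t_i\to^*y_i\rho$ for each forced $y_i$. None is a product, so $\cL(V)$ is the intersection of the sets $C_\cL(V')$. The term $f\vec t'$ terminates and its proper reducts satisfy (C1)--(C3), so it remains to check these conditions for $f\vec t'$ itself. Condition (C1) is clear. Condition (C2) holds because $t'_i\in\cL(A_i[\vec t\,])$ and $A_i[\vec t\,]\to^*A_i(\vec t'\ov\rho)$. Condition (C3) holds because $V'$ and $V_f[\vec t']$ are both reducts of $V$.

\emph{Case 2: $f$ is type-level.} All elements of $\cX_u$ are then type-level. By $(*)$, their root reducts are in $\cD$, so they terminate, by induction on $\toarg$. We apply Lemma~\ref{lem-pos} to $\cX_u$. Condition (i) follows from coherence, and we have just checked (ii).

Let $T$, $\theta$ and $i$ be as in (iii). Then $T=S_c\theta$ is a call. So $\theta$ satisfies the $\Delta$ and $E$ of the clause of $c$, and it satisfies $\Gamma_c^{<i}$ by assumption. If the derivation for $A_i$ records no weak pair, then $A_i\theta\in\cD$ by Lemma~\ref{lem-adeq}.

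Otherwise $A_i=\forall\vec z:\vec B,W$, and the subderivations for $\vec B$ and for the arguments of $W$ record strict pairs only. Extend $\theta$ to $\theta'$ by successive values $z_j\theta'\in\cL(B_j\theta')$. By Lemma~\ref{lem-adeq}, each $B_j\theta'$ is in $\cD$, and $W\theta'\in\bC$. So a weak step leads from $T$ to $W\theta'$, and $W\theta'\in\cX_u$. Hence $A_i\theta$ is positive.

Therefore $u$ is exact and terminating, that is, computable.
\end{proof}

\begin{theorem}\label{thm-main}
Suppose that, for some choice of constructors, $\cR$ is coherent and has an accessible presentation without infinite chains. Then $\to$ terminates on the terms typable in $\lambda\Pi/\cR$.
\end{theorem}

\begin{proof}
Let $\Gamma\vdash t:T$. Then $\Gamma\Vdash t:T$ with $E=\emptyset$, by Lemma~\ref{lem-syn}(b). The identity substitution satisfies $\Gamma$ by Lemma~\ref{lem-clos}(c). By Lemmas~\ref{lem-main} and~\ref{lem-adeq}, $t\in\I T_{\mathrm{id}}\subseteq\SN$.
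\end{proof}

For confluent systems, the typing derivations of the rules drop out of the analysis.

\begin{corollary}\label{cor-confl}
Let $\to$ be confluent. Suppose that, for each rule $f\vec l\to r$, the term $r$ is fully applied and has its expected type in the ordinary system $\vdash$, in some environment $\Delta$. Then the rule clauses can be chosen with these environments, so that each of their pairs is $f\vec l>g\vec m$ for a subterm $g\vec m$ of $r$. Hence $\to$ terminates on typable terms if all clauses are accessible and these pairs, together with those of the constructors if there are any, have no infinite chain.
\end{corollary}

\begin{proof}
The rule clauses are given by Lemma~\ref{lem-syn}(c). There is no output clause, and $\cR$ is coherent.
\end{proof}

Under local confluence, Theorem~\ref{thm-main} and Newman's lemma give each typable term a unique normal form. So two products related by a sequence of uses of (conv) have joinable components. This is the property from which subject reduction for $\beta$ is usually derived \cite{B05}. It can now be obtained after termination.

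\section{Checking accessibility and coherence}\label{sec-acc}

The types of pattern variables can be computed from the left-hand side.

\begin{definition}[Visible subterms]
In a left-hand side $f\vec l$, the typed term $l_i:T_i[\vec l\,]$ is \emph{visible} in $l_i$. Suppose that $c\,\vec p:T$ is visible in $l_i$, with $c$ a constructor, $|\vec p|=\ar(c)$ and $T\to^*S_c\rho$. Then, for each stored $y_j$, the typed term $p_j:A_j(\vec p\ov\rho)$ is visible in $l_i$, and we say that it is \emph{strictly} visible.
\end{definition}

For $t\in\cL(T)$, let $\rk(t,T)$ be the least $\alpha$ such that $t\in\cL_\alpha(T)$.

\begin{lemma}\label{lem-vis}
Let $f\,\vec l\sigma\,\vec t\in\bC$ and let $p:T$ be visible in $l_i$. Then $p\sigma\in\cL(T\sigma)$ and
\[\rk(p\sigma,T\sigma)\le\rk(l_i\sigma,T_i[\vec l\,]\sigma).\]
The inequality is strict if $p:T$ is strictly visible. If $\to$ is confluent and $p=c\,\vec p$ with $c$ a constructor and $|\vec p|=\ar(c)$, then $T\sigma\ad V_c[\vec p\,]\sigma$.
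\end{lemma}

\begin{proof}
By induction on visibility. The base case is the definition of $\bC$. If $(c\,\vec p)\sigma\in\cL_\alpha(T\sigma)$ and $T\to^*S_c\rho$, then (C2) at the reduct $S_c\rho\sigma$ gives $p_j\sigma\in\cL_\beta(A_j(\vec p\ov\rho)\sigma)$ for some $\beta<\alpha$. The last claim is (C3).
\end{proof}

So a clause is accessible if it is a \emph{pattern clause}, by which we mean that:
\begin{itemize}
\item $\Delta$ consists of visible variables;
\item $E$ is empty or, if $\to$ is confluent, consists of equations $T=V_c[\vec p\,]$ with $c\,\vec p:T$ visible.
\end{itemize}
No restriction is put on the types of the variables. Example~\ref{ex-univ} has a presentation by pattern clauses. Only the rule for \verb|rec| needs an equation. It is \verb|W n a b = W n' a' b'|, where the primed variables are the three wildcards, and by confluence it identifies them with \verb|n|, \verb|a| and \verb|b|.

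If there is no constructor, then $\cL(D\vec t\,)=\SN$ for every undefined $D$. So $\Delta$ may also give such a type to any variable of $\vec l$. This is the \emph{plain function passing} condition of \cite{KS,BGH}.

Coherence can hold without any form of confluence. For instance, suppose that no type-level symbol is defined and that each skeleton is a symbol applied to distinct variables. Then every type-level call is settled, whatever the object-level rules are. Appendix~\ref{app-filter} gives a coherent system that has a type-level rule and is not locally confluent.

\section{Size-change termination}\label{sec-sct}

We adapt the criterion of Lee, Jones and Ben-Amram \cite{LJB} to weak pairs. Arguments are compared by a form of Coquand's structural ordering \cite{Co}.

\begin{definition}[Size-change termination]
Consider a pair $(f\vec l,g\vec m)$ with environment $\Gamma'$, where $\Gamma_g=\vec y:\vec A$. Its matrix has $\ar(f)$ rows and $\ar(g)$ columns. The entry $(i,j)$ is finite if $m_j=p\,\vec z$, for some $p:\forall\vec z:\vec B,W$ visible in $l_i$ such that $\Gamma'$ contains $\vec z:\vec B$ and $W\to^*A_j[\vec m]$. It is then $-1$ if $p$ can be taken strictly visible, and $0$ otherwise. All other entries are $\infty$.

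Pairs are the edges of a graph on symbols. A path is labelled by the min-plus product of its matrices, with negative entries truncated to $-1$. It is \emph{strict} if one of its pairs is. The presentation is \emph{size-change terminating} if it has finitely many pairs and every strict cycle with an idempotent label has $-1$ on the diagonal of that label.
\end{definition}

\begin{lemma}\label{lem-sct}
A size-change terminating presentation has no infinite chain.
\end{lemma}

\begin{proof}
For a call $f\vec t$, let $\mu_i(f\vec t\,)=\rk(t_i,T_i[\vec t\,])$. By Lemma~\ref{lem-basic}(a) and (b), reducing a term or its type does not increase the rank. So $\toarg$ does not increase $\mu_i$. By Lemma~\ref{lem-basic}(c), $\rk(ta,B[x\mapsto a])\le\rk(t,\forall x:A,B)$ for $a\in\cL(A)$. With Lemma~\ref{lem-vis}, a step from $u$ to $v$ thus satisfies $\mu_j(v)\le\mu_i(u)$ if the entry $(i,j)$ is $0$, and $\mu_j(v)<\mu_i(u)$ if it is $-1$.

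In an infinite chain, select infinitely many calls with the same head, any two of them separated by a strict step. Colour each two selected calls by the label of the path between them. By Ramsey's theorem, an infinite subsequence has a single colour $M$. Then $M$ is idempotent and labels a strict cycle, so $M_{jj}=-1$ for some $j$. The ordinal $\mu_j$ then decreases forever, which is impossible.
\end{proof}

\begin{theorem}\label{thm-sct}
If $\cR$ is coherent, for instance if $\to$ is locally confluent, and $\cR$ has a size-change terminating presentation by pattern clauses, then $\to$ terminates on the terms typable in $\lambda\Pi/\cR$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-main} and Lemmas~\ref{lem-vis} and~\ref{lem-sct}.
\end{proof}

This applies to Example~\ref{ex-univ}. Consider a strict cycle in Example~\ref{ex-pairs}. If it uses \verb|O|, the last argument of \verb|rec| decreases. If it uses \verb|A|, the level decreases, since the pairs \verb|A|--\verb|K| never increase it.

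Otherwise the cycle stays in $\{\mathtt{El},\mathtt W\}$ and passes through \verb|El|, because \verb|G|, \verb|H|, \verb|K| and \verb|M| are weak. The pairs \verb|B|, \verb|C| and \verb|D| decrease the code. The pair \verb|E| bounds both \verb|a| and \verb|b| strictly by the code. The pair \verb|K| keeps both, and \verb|I| and \verb|J| bound the new code by one of them. So the label has $-1$ on its diagonal.

\section{Comparison with other criteria}\label{sec-comp}

We first compare our theorem with \cite{BGH}, under the conventions of Section~\ref{sec-terms}. There, $\succeq$ is the least quasi-order such that $f\succeq g$ when $g$ occurs in $\Theta_f$ or in the right-hand side of a rule for $f$. In a well-structured system \cite[Definition 8]{BGH}, $\succ$ is well-founded and each rule $f\vec l\to r$ is typed in a restriction of $\vdash$. In that restriction, a symbol $g$ is introduced in one of three ways: because $g\prec f$, as an undefined symbol of $r$, or as the head of a call in $r$. In all cases, $\Theta_g$ is typed with symbols $\prec f$ only.

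\begin{proposition}\label{prop-bgh}
\begin{enumerate}[(a)]
\item The hypotheses of \cite[Theorem 11]{BGH} imply those of Theorem~\ref{thm-main}, with no constructor.
\item Let $\cR$ be well-structured, plain function passing and size-change terminating in the sense of \cite{BGH}, over a finite signature. Then $\to$ terminates on typable terms if it is locally confluent, or if no type-level symbol is defined. In particular, \cite[Theorem 18]{BGH} holds without subject reduction.
\end{enumerate}
\end{proposition}

\begin{proof}
Take no constructor. Call a pair \emph{usual} if it is a dependency pair of \cite{BGH}, completed with variables when its right-hand side lacks arguments. We build a presentation in which every infinite chain has a tail of usual pairs.

Translate the restricted derivation of each rule as in Lemma~\ref{lem-syn}(b). When a call $g\vec m$ lacks arguments, the remaining premises of (call) are obtained by substituting $\vec m$ in the derivation for $\Theta_g$. Each resulting pair, say from $f$ to $g$, satisfies $f\succeq g$, and $\Theta_g$ is typable with symbols $\prec f$. The pair is usual unless $g\prec f$ or $g$ is undefined.

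Let $o(f)$ be the ordinal rank of $f$ for $\succ$. The \emph{weight} of a derivation is the least ordinal above $o(g)$ for all the symbols $g$ that it introduces. For each $f$, choose a derivation of $\vdash\Theta_f:s$ of least weight $w(f)$, and of least height among these. Take the output clause of $f$, if one is needed, from its translation. Then, for a pair from $f$ to $g$:
\begin{itemize}
\item in a rule clause, $\max(o(g),w(g))\le o(f)$;
\item in an output clause, $o(g)<w(f)$, and (weight, height) decreases lexicographically.
\end{itemize}
So $\max(o,w)$ never increases along a chain, and it decreases when an output pair is followed by a rule pair. An infinite chain therefore has a tail made only of output pairs or only of rule pairs, and the former is impossible. On this tail the symbols are defined and $o$ is eventually constant. So the pairs are eventually usual.

(b) Accessibility and coherence were checked in Section~\ref{sec-acc}. An infinite tail of usual pairs is excluded by \cite[Lemma 17]{BGH}, whose proof uses only that the arguments of calls terminate.

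(a) Coherence follows from local confluence. The model of \cite{BGH} is a partial map $\cI$, invariant under reduction, on an inductively defined set $\cD_0$. A terminating $T$ is in $\cD_0$ if each product reduct $\forall x:A,B$ of $T$ has $A\in\cD_0$ and $B[x\mapsto a]\in\cD_0$ for all $a\in\cI(A)$. Then $\cI(T)$ is $\Pi a\in\cI(A).\,\cI(B[x\mapsto a])$ if there is such a reduct, and $\SN$ otherwise.

Without constructors, $\cU_\alpha=\cU$, and $\cL(T)$ and $\cU(T)$ are the intersections of $\SN$ with their values at the product reducts of $T$. So Lemma~\ref{lem-basic}(c) gives $\cL=\cU=\cI$ on $\cD_0$, by induction on $\cD_0$. Hence $\cD_0\subseteq\cD$.

By \cite[Lemmas 5 and 10]{BGH}, $A\sigma\in\cD_0$ whenever $\Gamma\vdash A:s$ and $\sigma$ satisfies $\Gamma$ in their model. Applied to $\Theta_f$, this shows that the two notions of call coincide. Applied to the types of the variables used by a rule, it shows that their accessibility implies ours. An infinite chain would now give an infinite chain in their sense.
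\end{proof}

The implication in (a) is strict, by Example~\ref{ex-univ} and Appendix~\ref{app-filter}. We now show that the remaining hypotheses cannot simply be erased. The next three systems have no constructor and are plain function passing, hence accessible.

\begin{example}[Coherence is needed]\label{ex-coh}
Take $A,T:\TYPE$ with the rules $T\to A$ and $T\to(A\A A)$. All pairs lead to the undefined symbol $A$, so there is no infinite chain. But $A\ad T$ and $T\ad(A\A A)$, so $(\lambda x:A,xx)(\lambda x:A,xx)$ is typable.
\end{example}

\begin{example}[Full application is needed in Corollary~\ref{cor-confl}]\label{ex-partial}
Consider the orthogonal system
\begin{lstlisting}
Set : TYPE    El : Set $\A$ TYPE    arrow : Set $\A$ Set $\A$ Set
set, t : Set    d : El t $\A$ Set
El set $\to$ Set        El (arrow a b) $\to$ El a $\A$ El b
t $\to$ d d             d x $\to$ arrow (x x) set
\end{lstlisting}
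Both $\mathtt{El\ t}$ and $\mathtt{El\ t}\A\mathtt{Set}$ reduce to $\mathtt{El\ (d\ d)}\A\mathtt{Set}$. So every right-hand side has its expected type in $\vdash$. The usual pairs go from \verb|t| to \verb|d|, and from \verb|El (arrow a b)| to \verb|El a| and \verb|El b|. They have no infinite chain. Yet $\mathtt t\to\mathtt{d\ d}\to\mathtt{arrow\ (d\ d)\ set}\to\cdots$. In a presentation, the unapplied \verb|d| makes us type its domain \verb|El t|, which records the pair $\mathtt t>\mathtt t$.
\end{example}

\begin{example}[Local confluence is not enough in Corollary~\ref{cor-confl}]\label{ex-local}
Take $N:\TYPE$, $\mathsf s:N\A N$, $e:N$ and $F:N\A N\A\TYPE$. With $\omega=\lambda x:N,\mathsf s\,(xx)$, consider the rules
\[F\,x\,x\to N,\qquad F\,(\mathsf s\,x)\,x\to(N\A N),\qquad e\to\omega\,\omega.\]
The first two follow Huet's example \cite{H}. There is no critical pair, so $\to$ is locally confluent. Since $e\to\omega\omega\to\mathsf s\,(\omega\omega)$, the typable term $F\,e\,e$ reduces both to $N$ and to $N\A N$. Hence $\vdash\omega\omega:N$. The right-hand sides are thus well-typed and fully applied, and they contain no defined symbol. Yet $e$ does not terminate. In a presentation, the conversion through $F\,e\,e$ records the pair $e>e$.
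\end{example}

Some earlier results are incomparable with ours. The criteria of \cite{B05,B05i} assume confluence and a precedence. They handle native polymorphism, non-strictly positive types and some inductive-recursive types. The framework of \cite{FK} is simply typed, but it allows matching under binders and non-strictly positive types. Dowek \cite{Do} proves termination of $\beta$-reduction in some impredicative theories by building a model for each, assuming confluence and subject reduction.

\section{Conclusion and future work}\label{sec-concl}

We have shown that the dependency pair theorem for $\lambda\Pi/\cR$ needs neither subject reduction nor a precedence, and that local confluence can be weakened to coherence. The same chains check the recursion of functions and the positivity of types. For confluent systems with fully applied right-hand sides, each rule contributes only its usual pairs. Examples~\ref{ex-coh}--\ref{ex-local} show that coherence, full application and confluence cannot be dropped from these statements.

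The criterion is sufficient but not necessary. In particular, it does not cover impredicative encodings. The rule $\mathtt{Prf}\,(\mathtt{all}\ p)\to\forall x:\mathtt{Prop},\mathtt{Prf}\,(p\,x)$ gives a pair that loops when $p$ is the identity. Treating such rules seems to require quantifying over candidates inside the fixpoint. Other directions are non-strict positivity, matching modulo $\beta\eta$, and an implementation of Theorem~\ref{thm-sct}.

\appendix
\section{Proofs of lemmas on the interpretation}\label{app-interp}

\subsection{Basic properties}

\begin{proof}[Proof of Lemma~\ref{lem-basic}]
We have $\Psi(\Psi(\cU))=\Psi(\cL)=\cU$. Since $\cL$ is the least fixpoint of $\Psi\circ\Psi$, we get $\cL\subseteq\cU$.

(a) Each $C_P(T)$ is a computability predicate, because a neutral term is not headed by a constructor. Hence $X(T)$ is included in $\SN$ and closed under reduction. Let $t$ be neutral with all its immediate reducts in $X(T)$, and let $T\leadsto_N^{\vec b}T'$. The terms $\vec b$ terminate, and we prove $t\vec b'\in C_P(T')$ for all their reducts $\vec b'$, by induction on reduction. The term $t\vec b'$ is neutral. Since rules have at most $\ar(f)$ arguments, its immediate reducts arise in $\vec b'$ or in $t$. The former are handled by induction. The latter are reducts of some $t'\vec b\in C_P(T')$.

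(b) If $T\to T'$ and $T'\leadsto_N^{\vec b}T''$, then $T\leadsto_N^{\vec b}T''$. This gives the inclusion.

Now let $\to$ be confluent, and call a family \emph{invariant} if it is constant along reductions. We show that $\Phi(N,P)$ is invariant if $N$ and $P$ are. Let $T\to^*T'$ and $T\leadsto_N^{\vec b}T_1$. By induction on $\vec b$, using confluence and the invariance of $N$, there is a reduct $T_2$ of $T_1$ with $T'\leadsto_N^{\vec b}T_2$. Moreover $C_P(T_2)\subseteq C_P(T_1)$: conditions (C1) and (C3) pass from $T_2$ to $T_1$, and so does (C2), by Definition~\ref{def-cons}(ii) and the invariance of $P$. Hence $\Phi(N,P)(T')\subseteq\Phi(N,P)(T)$.

The empty family is invariant, and unions preserve invariance. By transfinite iteration, $\Psi$ preserves invariance. So $\cL$, $\cU$ and their approximants are invariant.

(c) If $A\to^*A'$, then $\forall x:A,B\to^*\forall x:A',B$. This gives the inclusion from left to right. Conversely, let $t$ be in the right-hand side, and let $\forall x:A,B\leadsto_N^{\vec b}T'$. If $\vec b$ is not empty, then $b_1\in N(A')$ for a reduct $\forall x:A',B'$, and $tb_1\in X(B[x\mapsto b_1])\subseteq X(B'[x\mapsto b_1])$. So $t\vec b\in C_P(T')$.

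If $\vec b$ is empty, we use $x\in N(A)$, which holds by (a). We get $tx\in C_P(B)$. So $t$ terminates. It has no reduct $c\,\vec a$ with $c$ a constructor and $|\vec a|\ge\ar(c)$, since $c\,\vec a\,x$ would violate (C1). Hence $t\in C_P(T')$.

(d) If $T$ is not a product and $T\leadsto_N^{\vec b}T''$, then either $\vec b$ is empty and $T''=T$, or $T'\leadsto_N^{\vec b}T''$ for an immediate reduct $T'$ of $T$.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Lemma~\ref{lem-pos}]
We prove by induction on $\alpha$ that every positive $T$ satisfies
\[H_\alpha(T):\qquad\cU_\alpha(T')\subseteq\cU_\alpha(T)\cap\cL(T)\quad\text{for all reducts $T'$ of $T$.}\]
By Lemma~\ref{lem-basic}(b), $H_\alpha(T)$ implies $\cU_\alpha(T')=\cU_\alpha(T)$. So $T$ is exact if and only if $H_\alpha(T)$ holds for all $\alpha$. Fix $\alpha$ and let $P=\bigcup_{\beta<\alpha}\cU_\beta$.

\emph{Step 1: if $T\in\cX$ and $T\to^*T'$, then $C_P(T')\subseteq C_P(T)\cap C_\cL(T)$.} Let $t\in C_P(T')$ and $t\to^*c\,\vec a$ with $|\vec a|\ge\ar(c)$. Conditions (C1) and (C3) pass from $T'$ to $T$. For (C2), let $T=S_c\rho$. Then $T'=S_c\rho'$ with $\rho\to^*\rho'$. Put $\theta=\vec a\ov\rho$ and $\theta'=\vec a\ov\rho'$. We show $a_i\in P(A_i\theta)\cap\cL(A_i\theta)$ for each stored $y_i$, by induction on $i$. By (iii), $A_i\theta$ is positive. We know that $a_i\in\cU_\beta(A_i\theta')$ for some $\beta<\alpha$, and $A_i\theta\to^*A_i\theta'$. So $H_\beta(A_i\theta)$ gives the claim.

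\emph{Step 2: $H_\alpha(T)$ holds for $T\in\cX$.} We use induction on reduction, and distinguish the two cases of (i).

Suppose that $T$ is settled, and let $t\in\cU_\alpha(T')$. By Step 1, $t\in C_Q(T)$ for both $Q=P$ and $Q=\cL$. No reduct of $T$ is a product, so it suffices to show $t\in C_Q(T'')$ for every reduct $T''$ of $T$. Let $t\to^*c\,\vec a$ with $|\vec a|\ge\ar(c)$. By (C1), and because $T$ is settled, $T=S_c\rho$. So $T''=S_c\rho''$ with $\rho\to^*\rho''$. This gives (C1) at $T''$. Condition (C2) follows from Lemma~\ref{lem-basic}(b), and (C3) from confluence.

Suppose that $T$ is connected. By (ii) and the induction hypothesis, each immediate reduct $T_1$ satisfies $H_\alpha$. So $\cU_\alpha$ is constant on the reducts of $T_1$, and it takes the same value on two joinable immediate reducts. By connectedness, it takes a single value $Y$ on all reducts of immediate reducts of $T$, and $Y\subseteq\cL(T_1)$ for each $T_1$. Since $Y\subseteq C_P(T_1)$, Step 1 gives $Y\subseteq C_P(T)\cap C_\cL(T)$. By Lemma~\ref{lem-basic}(d), $\cU_\alpha(T)=Y\subseteq\cL(T)$.

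\emph{Step 3: $H_\alpha(T)$ holds for all positive $T$.} We use induction on the definition of positivity. Only the case $T=\forall x:A,B$ with $A$ exact remains. Let $T'=\forall x:A',B'$ be a reduct of $T$. The sets $\widehat\cL(A')$, $\widehat\cL(A)$ and $\widehat\cU(A)$ are all equal to $\cL(A)$. For $a$ in this set, the induction hypothesis gives
\[\cU_\alpha(B'[x\mapsto a])\subseteq\cU_\alpha(B[x\mapsto a])\cap\cL(B[x\mapsto a]).\]
We conclude by Lemma~\ref{lem-basic}(c).
\end{proof}

\subsection{Closure properties}

\begin{proof}[Proof of Lemma~\ref{lem-clos}]
(a) The product is exact by Lemma~\ref{lem-pos} with $\cX=\emptyset$. It terminates because $x\in\cL(A)$.

(b) The term $b$ terminates since $b[x\mapsto a]$ does. Let $T$ be plain. We use induction on the reductions of $A$, $b$ and $a$. The redex is neutral. Each of its immediate reducts is either $b[x\mapsto a]$, or a redex whose contractum is a reduct of $b[x\mapsto a]$.

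If $T$ is a kind, it suffices to show that $b[x\mapsto a]\,\vec v\in\cD$ implies $(\lambda x:A,b)a\vec v\in\cD$. Let $\cX$ be the set of terms obtained from the latter by reductions in $A$, $b$, $a$ and $\vec v$. An immediate reduct of an element of $\cX$ is either in $\cX$ or is its head reduct, which is a reduct of $b[x\mapsto a]\,\vec v$ and so lies in $\cD$. Hence the elements of $\cX$ terminate. They are connected, because every immediate reduct is joinable with the head reduct. None is an instance of a skeleton. So Lemma~\ref{lem-pos} applies.

(c) For plain $T$ this is Lemma~\ref{lem-basic}(a). If $\vec v$ terminate, the reducts of $x\vec v$ are settled and are not instances of skeletons. So $x\vec v\in\cD$ by Lemma~\ref{lem-pos}, and variables belong to every $\cK(K)$. An element of $\cK(K)$ terminates because, applied to variables, it lies in $\cD$.

(d) By induction on the number of products in $K$. If $A\to A'$ then $\widehat\cU(A')\subseteq\widehat\cU(A)$, with equality under confluence.
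\end{proof}

\section{Termination proof of the filter example}\label{app-filter}

Here is \cite[Example 1]{BGH}, with shorter names.
\begin{lstlisting}
Set, Bool, Nat : TYPE    El : Set $\A$ TYPE    List : Set $\A$ Nat $\A$ TYPE
arrow : Set $\A$ Set $\A$ Set    true, false : Bool
zero : Nat    s : Nat $\A$ Nat    + : Nat $\A$ Nat $\A$ Nat
nil : $\forall$a, List a zero
cons : $\forall$a, El a $\A$ $\forall$p, List a p $\A$ List a (s p)
app : $\forall$a p, List a p $\A$ $\forall$q, List a q $\A$ List a (p+q)
len : $\forall$a, (El a $\A$ Bool) $\A$ $\forall$p, List a p $\A$ Nat
len' : Bool $\A$ $\forall$a, (El a $\A$ Bool) $\A$ $\forall$p, List a p $\A$ Nat
fil : $\forall$a f p l, List a (len a f p l)
fil' : $\forall$b a f, El a $\A$ $\forall$p l, List a (len' b a f p l)

El (arrow a b) $\to$ El a $\A$ El b
zero + q $\to$ q                   (s p) + q $\to$ s (p + q)
app a _ (nil _) q m $\to$ m
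app a _ (cons _ x p l) q m $\to$ cons a x (p+q) (app a p l q m)
len a f _ (nil _) $\to$ zero
len a f _ (cons _ x p l) $\to$ len' (f x) a f p l
len a f _ (app _ p l q m) $\to$ (len a f p l) + (len a f q m)
len' true a f p l $\to$ s (len a f p l)
len' false a f p l $\to$ len a f p l
fil a f _ (nil _) $\to$ nil a
fil a f _ (cons _ x p l) $\to$ fil' (f x) a f x p l
fil a f _ (app _ p l q m)
    $\to$ app a (len a f p l) (fil a f p l) (len a f q m) (fil a f q m)
fil' false a f x p l $\to$ fil a f p l
fil' true a f x p l $\to$ cons a x (len a f p l) (fil a f p l)
\end{lstlisting}

This system is presented in \cite{BGH} as an application of their criterion, but it is not locally confluent. Indeed, the terminating term \verb|len a f n (app a k (cons a x p l) q m)| has the two normal forms
\begin{lstlisting}
(len' (f x) a f p l) + (len a f q m)
len' (f x) a f (p+q) (app a p l q m)
\end{lstlisting}
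It is not plain function passing either: the variable \verb|x| occurs below \verb|cons| and has type \verb|El a|, where \verb|El| is defined. We check that Theorem~\ref{thm-main} applies.

\emph{Presentation.} Take every object-level symbol as a constructor, with skeleton \verb|Set|, \verb|Bool|, \verb|Nat| or \verb|List a z|, where \verb|z| is fresh. Every variable of a right-hand side is then visible, with the type one expects.

Since $\to$ is not confluent, (C3) is void. So $\cL(\mathtt{List}\ a\ n)$ does not depend on $n$, and $\mathtt{List}\ a\ n\sqsubseteq\mathtt{List}\ a\ n'$. These are the only changes of type needed to derive the rule clauses, which therefore record only subterms of the right-hand sides. The constructor and output clauses need no change of type. All clauses are pattern clauses.

\emph{Coherence.} Calls of \verb|Set|, \verb|Bool|, \verb|Nat| and \verb|List| are settled. Consider $\mathtt{El}\ a$ with $a\in\cL(\mathtt{Set})$. By (C1), $a$ is not a defined object-level symbol applied to at least its arity many arguments. There remain three cases.
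\begin{itemize}
\item If $a$ has a head $\beta$-redex, every immediate reduct of $\mathtt{El}\ a$ is joinable with the one that contracts this redex. So $\mathtt{El}\ a$ is connected.
\item If $a=\mathtt{arrow}\ a_1\,a_2$, every immediate reduct is joinable with $\mathtt{El}\ a_1\A\mathtt{El}\ a_2$. So $\mathtt{El}\ a$ is connected.
\item Otherwise, $a$ is an abstraction, or a defined symbol with too few arguments, or is headed by a variable, a sort, a product, an undefined symbol or \verb|El|. No reduct of $a$ then has the form $\mathtt{arrow}\ a_1\,a_2$. So $\mathtt{El}\ a$ is settled.
\end{itemize}

\emph{Chains.} No step leaves an undefined object-level symbol. Every other pair stays in one of the following groups or moves to a later one:
\[\{\mathtt{fil},\mathtt{fil'}\},\quad\{\mathtt{len},\mathtt{len'}\},\quad\{\mathtt{app}\},\quad\{+\},\quad\{\mathtt{Set},\mathtt{Bool},\mathtt{Nat},\mathtt{List}\},\quad\{\mathtt{El}\}.\]
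The pairs of the output clauses always move to a later group. Inside the first two groups, the last argument never increases, and it decreases in every pair that starts from \verb|fil| or \verb|len|, hence along every cycle. The third argument of \verb|app|, the first argument of $+$ and the argument of \verb|El| decrease. The pairs inside the fifth group are all weak.

So the presentation is size-change terminating, and the system terminates on typable terms by Theorem~\ref{thm-sct}.

\end{document}
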